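# Observation-Driven Scheduling for Remote Estimation with Energy Harvesting Constraints: Suboptimality of Max-Scheduling and Its Exact Worst-Case Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a scheduler that observes $n$ sensor measurements and forwards $k$ of them, unaltered, to a remote estimator. The standard design, max-scheduling, forwards the measurements of largest magnitude. It is known to be person-by-person optimal for two Gaussian sensors, and its global optimality has been an open question.

We show that it is not globally optimal for any $1\le k<n$ or any continuous positive source density. For independent standard Gaussian measurements we determine the optimal mean square error per sensor as $n\to\infty$. We also prove that the supremum, over all $n$ and $k$, of the ratio between the max-scheduling error and the optimal error is exactly $\pi e^3/6\approx10.52$. When the scheduler harvests its energy, the limiting optimal cost solves a dynamic program in the battery level, and the optimal allocation is monotone in that level.

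## I. Introduction

Sensor networks often collect more measurements than their radios or batteries allow them to send. If a scheduler sees the data before choosing what to forward, its choice is itself informative. Scheduler and estimator must then be designed together, which is a nonconvex team problem.

For one scalar Gaussian source this extra information brings no benefit. A symmetric threshold rule and a plain predictor are jointly optimal [2], also with energy harvesting [3] or packet drops [4]. Asymmetric designs can help if the noise is multimodal [5] or if a second, noisy channel is present [6].

For two Gaussian sensors sharing a channel, Vasconcelos and Mitra [7] studied max-scheduling with conditional mean estimation. They proved that neither party can improve on this pair alone, for independent sources and for correlated sources of equal variance. Vasconcelos, Gagrani, Nayyar and Mitra [8] proved global optimality of a thresholded version for an energy harvesting scheduler, in a model where each sensor has its own estimator that sees only that sensor's packets. For the common estimator of [7], global optimality has, to our knowledge, remained open. The sampling rate distortion problem [9] is related, but it places a rate-limited encoder after the sampler. Here there is no encoder.

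In this paper we settle the question and measure the loss. For the energy harvesting problem of Section VII, we follow an argument used by Nourian, Leong and Dey [1] for energy allocation in Kalman filtering. They prove that the value function is convex in the battery level and derive monotone policies by submodularity (see also [10]). In our problem the divergence of the estimator's posterior law from the prior is limited by the entropy of the schedule, and this yields a convex stage cost to which their argument applies. The matching constructions use Shannon's random covering argument [11] and the modular sum of hat guessing games [12].

The contributions are the following.

i) Max-scheduling is strictly suboptimal for all $1\le k<n$, including both cases treated in [7]. For two standard Gaussian sensors, an explicit design has about 14% less error.

ii) We give a single-letter formula for the optimal error of a large Gaussian network. It is a lower bound for every $n$.

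iii) The worst-case loss factor of max-scheduling is exactly $\pi e^3/6$. For $k=n-1$, an explicit design is asymptotically optimal and gains a factor of 6.

iv) We solve the energy harvesting problem in the large network limit and establish the structure of the optimal allocation.

Sections II and III give the model and the problems. Section IV proves i), Section V proves ii), Section VI proves iii), and Section VII proves iv). Examples and conclusions follow in Sections VIII and IX. Two longer proofs are in the Appendix.

## II. System Model

### A. Sensor Measurements

In each slot the sensors produce a vector $X=(X_1,\dots,X_n)$, independently from slot to slot. We use two assumptions, the second a special case of the first.

**(A1)** $X$ has finite second moments and a continuous, strictly positive density $f$.

**(A2)** The $X_i$ are independent with law $\gamma=N(0,1)$, whose density is denoted by $\varphi$.

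### B. Scheduler and Estimator

The scheduler observes $X$ and selects a set $S\subseteq\{1,\dots,n\}$, possibly at random. The estimator receives the message $(S,X_S)$ without error. It outputs $\hat X$, a function of the messages received so far, with $\hat X_S=X_S$. The distortion is $\mathbb E\|X-\hat X\|^2$.

### C. Energy Harvester and Battery

Forwarding one measurement uses one unit of energy. In slot $t$ the battery holds $nB_t$ units and the harvest is $nH_t$ units. Here $\{H_t\}$ is a nonnegative finite-state Markov chain independent of the measurements. The selected sets must satisfy
$$|S_t|\le nB_t,\qquad B_{t+1}=\min\{B_t-|S_t|/n+H_{t+1},\,B_{\max}\}.\tag{1}$$
The scheduler knows the measurements and harvests causally.

## III. Scheduling Problems

We consider two problems.

(i) *Single slot.* Let $J^*(n,k)$ be the infimum of the distortion over all schedulers with $|S|=k$ and all estimators. The problem of [7] is $n=2$, $k=1$.

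(ii) *Finite horizon.* Given $B_0$ and $H_0$, let $J_n$ be the infimum of $\frac1n\sum_{t=0}^{T-1}\mathbb E\|X(t)-\hat X(t)\|^2$ subject to (1).

Let $J^{\max}(n,k)$ be the distortion of max-scheduling with its best estimator. Under (A2), that estimator assigns zero to every unsent measurement, by symmetry.

Put $Q(u)=\sqrt2\,\mathrm{erf}^{-1}(u)$, the quantile function of $|X_1|$ under (A2), and
$$D^{\max}(\alpha)=\int_0^{1-\alpha}Q(u)^2\,du .$$
Under (A2), any scheduler with $\mathbb E|S|=\alpha n$ satisfies
$$\mathbb E\sum_{i\notin S}X_i^2\ \ge\ nD^{\max}(\alpha).\tag{2}$$
Indeed, let $j$ be an independent uniform index. The event $\{j\notin S\}$ has probability $1-\alpha$, and the integral of $X_j^2$ over such an event is at least $D^{\max}(\alpha)$.

Logarithms are natural. We write $h$ for the binary entropy function, $\mathsf H$ for entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy.

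## IV. Suboptimality of Max-Scheduling

The choice between two sensors can reveal whether their signs agree. The sign of the received value then gives the sign of the missing one.

**Theorem 4.1.** Assume (A2). Then $J^{\max}(2,1)=1-2/\pi$, and for every $b\ge0$,
$$J^*(2,1)\le\Psi(b):=1+\frac{b^2}{2}-\frac2\pi e^{-b^2}-\frac{2b}{\sqrt\pi}\,\mathrm{erf}(b).$$
Moreover, $\Psi(b)<1-2/\pi$ for all small $b>0$.

*Proof:* Let $a=b/\sqrt2$. Use the estimator
$$\hat X_1=a\,\mathrm{sgn}X_2\ \text{ if $X_2$ is sent},\qquad \hat X_2=-a\,\mathrm{sgn}X_1\ \text{ if $X_1$ is sent},\tag{3}$$
and let the scheduler make the choice with the smaller error. Let $\xi,\zeta$ be independent copies of $|X_1|$. Whether or not the signs agree, the distortion is
$$\mathbb E\min\{(\xi-a)^2,(\zeta+a)^2\}=\mathbb E(\xi-a)^2-\mathbb E\big[(\xi+\zeta)(\xi-\zeta-2a)^+\big].$$

The first term on the right is $1-2b/\sqrt\pi+b^2/2$. For the second, put $p=(\xi+\zeta)/\sqrt2$ and $q=(\xi-\zeta)/\sqrt2$. These have density $4\varphi(p)\varphi(q)$ on $\{p\ge|q|\}$. Integrating over $p$ gives
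$$8\int_b^\infty(q-b)\varphi(q)^2\,dq=\frac2\pi e^{-b^2}-\frac{2b}{\sqrt\pi}\big(1-\mathrm{erf}(b)\big).$$
The distortion is therefore $\Psi(b)$, and $b=0$ is max-scheduling. Finally, $\Psi'(b)=b-2\,\mathrm{erf}(b)/\sqrt\pi$, so $\Psi'(0)=0$ and $\Psi''(0)=1-4/\pi<0$. ∎

Applied near the origin, the same device works for any number of sensors and any correlation.

**Theorem 4.2.** Assume (A1). Then $J^*(n,k)<J^{\max}(n,k)$ for all $1\le k<n$.

*Proof:* Put $r=n-k+1\ge2$ and write $X=(Z,W)$ with $Z\in\mathbb R^r$ and $W\in\mathbb R^{k-1}$. For $0<\epsilon<1$ let
$$E=\big\{W\in[1,2]^{k-1},\ \max(|Z_1|,|Z_2|)=\|Z\|_\infty\le\epsilon\big\}.$$
Let $\mathcal M$ be the set of messages made up of a value of $W$ in $[1,2]^{k-1}$ and one of $Z_1,Z_2$ with magnitude at most $\epsilon$. Up to a null set, max-scheduling produces a message in $\mathcal M$ exactly on $E$.

Change the scheduler only on $E$: send $(Z_2,W)$ if $Z_1Z_2>0$, and $(Z_1,W)$ otherwise. These messages also lie in $\mathcal M$. Change the estimator only on $\mathcal M$: use (3) for the missing member of $\{Z_1,Z_2\}$, and zero for $Z_3,\dots,Z_r$. The two designs have the same error outside $E$.

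On $E$ we have $|f(z,w)/f(0,w)-1|\le\delta$, where $\delta\to0$ as $\epsilon\to0$. We first compare the designs under the probability density proportional to $f(0,w)\mathbf 1_E$. Under this law $Z$ is independent of $W$, and $R=\|Z\|_\infty$ has density proportional to $\rho^{r-1}$ on $[0,\epsilon]$. Given the index and value of its largest coordinate, the other coordinates of $Z$ are independent and uniform on $[-R,R]$. Thus max-scheduling has distortion at least $(r-1)\mathbb ER^2/3$ with any estimator.

In the new design, $Z_3,\dots,Z_r$ contribute $(r-2)\mathbb ER^2/3$. The sign of the missing member of the pair is recovered correctly. Its magnitude equals $R$ or is uniform on $[0,R]$, each with probability $1/2$. With $a=\frac34\mathbb ER$ it contributes
$$\tfrac23\mathbb ER^2-\tfrac9{16}(\mathbb ER)^2\le\tfrac16\mathbb ER^2,$$
because $(\mathbb ER)^2/\mathbb ER^2=r(r+2)/(r+1)^2\ge8/9$. The total is at most $(r-\frac32)\mathbb ER^2/3$.

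For small $\epsilon$ we have $(1+\delta)(r-\frac32)<(1-\delta)(r-1)$. The strict improvement therefore persists under $f$. ∎

## V. Optimal Distortion via the Information State

From here on we assume (A2). A *test channel* is a pair $(\xi,Y)$ with $\xi\sim\gamma$ and $Y\in\mathbb R\cup\{*\}$. The symbol $*$ stands for a forwarded measurement. Let $d(x,*)=0$ and $d(x,y)=(x-y)^2$ for real $y$. Define
$$D(\alpha)=\inf\big\{\mathbb E\,d(\xi,Y):\ \mathbb P(Y=*)=\alpha,\ \ I(\xi;Y)\le h(\alpha)\big\}.\tag{4}$$

### A. Information-State Bound

The estimator receives real numbers exactly, so its message carries infinite information about $X$. The next lemma shows that only the entropy of the schedule helps with the unsent values.

**Lemma 5.1.** Consider any scheduler with $\mathbb E|S|=\alpha n$ and any estimator. There is a test channel with
$$\mathbb P(Y=*)=\alpha,\qquad n\,\mathbb E\,d(\xi,Y)=\mathbb E\|X-\hat X\|^2,\qquad nI(\xi;Y)\le\mathsf H(S)\le nh(\alpha).$$
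In particular, the distortion is at least $nD(\alpha)$.

*Proof:* Set $G_i=S$ if $i\in S$, and $G_i=(S,X_S)$ if $i\notin S$. The information state $\pi_i$ of sensor $i$ is the conditional law of $X_i$ given $G_i$.

Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. With the chain rule, this gives
$$\begin{aligned}\mathsf H(S)\ge I(X;S)&=\mathbb E\Big[\mathrm{KL}\big(P_{X_S|S}\,\|\,\gamma^{\otimes S}\big)+\mathrm{KL}\big(P_{X_{S^c}|S,X_S}\,\|\,\gamma^{\otimes S^c}\big)\Big]\\&\ge\sum_i\mathbb E\,\mathrm{KL}(\pi_i\|\gamma)=\sum_iI(X_i;G_i).\end{aligned}$$

Let $Y_i=*$ for $i\in S$ and $Y_i=\hat X_i$ otherwise. Since $Y_i$ is a function of $G_i$, we have $I(X_i;Y_i)\le I(X_i;G_i)$.

Take $(\xi,Y)=(X_j,Y_j)$ for an independent uniform index $j$. Mutual information is convex in the channel, so $nI(\xi;Y)\le\sum_iI(X_i;Y_i)\le\mathsf H(S)$. Finally, $\mathsf H(S)\le\sum_ih(\mathbb P(i\in S))\le nh(\alpha)$. ∎

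Let $\kappa(v)=(v-1-\ln v)/2$ for $v\le1$, and $\kappa(v)=0$ for $v>1$. This function is convex and nonincreasing.

**Lemma 5.2.**

(i) If $\mathbb P(Y\ne*)=\epsilon>0$ and $\mathbb E\,d(\xi,Y)=\epsilon v$, then $I(\xi;Y)\ge\epsilon\kappa(v)$.

(ii) $D$ is convex, continuous and nonincreasing on $[0,1]$, with $D(0)=1$ and $D(1)=0$.

*Proof:* (i) Gaussian laws maximize entropy for a given variance. Hence a law of variance $w$ has relative entropy at least $\kappa(w)$ with respect to $\gamma$. For real $y$, the variance of $\xi$ given $Y=y$ is at most $\mathbb E[(\xi-y)^2\mid Y=y]$. Drop the nonnegative term $Y=*$ from $I(\xi;Y)=\mathbb E\,\mathrm{KL}(P_{\xi|Y}\|\gamma)$ and apply Jensen's inequality.

(ii) Mutual information is convex in the channel and $h$ is concave. A mixture of feasible channels is therefore feasible at the averaged $\alpha$, so $D$ is convex.

The *trivial channel* outputs $*$ with probability $\alpha$ and $0$ otherwise, independently of $\xi$. It shows that $0\le D(\alpha)\le1-\alpha$. This gives $D(1)=0$, continuity at $1$ and, with convexity, monotonicity.

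By (i), every feasible channel has $\kappa(v)\le h(\alpha)/(1-\alpha)$. The right side tends to zero as $\alpha\to0$, so $D(\alpha)\to1=D(0)$. ∎

### B. The Large Network Limit

**Theorem 5.1.** For all $n$ and $k$, $J^*(n,k)\ge nD(k/n)$. If $k/n\to\alpha\in[0,1]$ as $n\to\infty$, then
$$J^*(n,k)/n\to D(\alpha).$$

*Proof:* See the Appendix. ∎

By (2) and the next result, the loss of max-scheduling grows linearly with $n$.

**Theorem 5.2.** $D(\alpha)<D^{\max}(\alpha)$ for every $\alpha\in(0,1)$.

*Proof:* Put $\epsilon=1-\alpha$ and write $|\xi|=Q(U)$, with $U$ uniform on $(0,1)$. Fix a small $\delta>0$. Let $Y=*$ if $U>\epsilon+\delta$, let $Y$ be real if $U<\epsilon-\delta$, and toss a fair coin in between. Then $\mathbb P(Y=*)=\alpha$ and
$$I(\xi;\mathbf 1_{\{Y=*\}})=h(\alpha)-2\delta\ln2,\qquad\mathbb E[\xi^2;Y\ne*]=D^{\max}(\alpha)+O(\delta^2).$$

When $Y$ is real, set $Y=\sqrt\delta\,\mu\sigma$, where $\mu=\mathbb E[|\xi|\mid Y\ne*]$. Here $\sigma\in\{-1,1\}$ agrees with $\mathrm{sgn}\,\xi$ with probability $(1+\sqrt\delta)/2$. This adds at most $\ln2-h((1+\sqrt\delta)/2)\le\delta$ to the mutual information, so the channel is feasible.

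Its distortion is $D^{\max}(\alpha)+O(\delta^2)-\epsilon\mu^2\delta$. Since $\mu$ has a positive limit as $\delta\to0$, the claim follows. ∎

## VI. The Exact Loss of Max-Scheduling

**Theorem 6.1.** For all $1\le k<n$,
$$1<\frac{J^{\max}(n,k)}{J^*(n,k)}<\frac{\pi e^3}{6},$$
and the supremum of this ratio over $n$ and $k$ equals $\pi e^3/6$.

*Proof:* See the Appendix. ∎

Theorem 5.1 uses a random code. When only one measurement is withheld, an explicit rule is enough.

**Theorem 6.2.** As $n\to\infty$,
$$J^*(n,n-1)\sim\frac{\pi}{6n^2},\qquad J^{\max}(n,n-1)\sim\frac{\pi}{n^2}.$$

*Proof:* The second statement follows from (A.1) in the Appendix with $m=1$.

For the lower bound in the first, note that the estimate of a withheld $X_i$ is a fixed function of the other measurements. By a union bound, the error has magnitude at most $\rho$ with probability at most $2n\varphi(0)\rho$. Its mean square is therefore at least $1/(12n^2\varphi(0)^2)=\pi/(6n^2)$.

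For the upper bound, let $\delta=n^{-1/2}$. Suppose that $r\ge1$ measurements lie in $[-\delta,\delta]$. Divide this interval into $r$ equal cells labelled $0,\dots,r-1$, and let $s$ be the sum modulo $r$ of the labels of those $r$ measurements. Withhold the $(s+1)$-th of them in order of sensor index.

The estimator assumes that the withheld value lies in $[-\delta,\delta]$. It then knows $r$ and $s$, recovers the missing label, and outputs the midpoint of that cell. Given which measurements lie in the interval and their labels, the withheld value has density at most $e^{\delta^2/2}$ times the uniform density on its cell. The conditional distortion is thus at most $e^{\delta^2/2}\delta^2/(3r^2)$.

Now $r$ is binomial with parameters $n$ and $p\sim2\delta\varphi(0)$. Since $np\to\infty$, we have $\mathbb E[r^{-2};r\ge1]\sim(np)^{-2}$, which gives $(1+o(1))\pi/(6n^2)$.

If $r=0$, withhold $X_1$. The estimator then outputs zero, and this case contributes at most $(1-p)^{n-1}=o(n^{-2})$. ∎

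## VII. Energy Harvesting: Dynamic Programming and Structural Results

We now solve problem (ii). Set $V_T=0$ and, for $0\le t<T$ and $0\le B\le B_{\max}$,
$$V_t(B,H)=\min_{0\le u\le\min\{B,1\}}\big\{D(u)+C_t(B-u,H)\big\},\tag{5}$$
$$C_t(x,H)=\mathbb E\big[V_{t+1}(\min\{x+H_{t+1},B_{\max}\},H_{t+1})\,\big|\,H_t=H\big].$$
Let $u_t(B,H)$ be the smallest minimizer in (5).

**Lemma 7.1.** $V_t(\cdot,H)$ and $C_t(\cdot,H)$ are continuous, convex and nonincreasing.

*Proof:* We use backward induction. A convex nonincreasing function of a concave nondecreasing function is convex and nonincreasing. Thus $C_t$ inherits the three properties from $V_{t+1}$.

By Lemma 5.2, (5) minimizes a continuous, jointly convex function of $(B,u)$ over the sections of a convex polygon. Hence $V_t$ is continuous and convex. Increasing $B$ enlarges the feasible interval and does not increase $C_t$, so $V_t$ is nonincreasing. ∎

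**Theorem 7.1.** For every $n$, $J_n\ge V_0(B_0,H_0)$. Moreover, $J_n\to V_0(B_0,H_0)$ as $n\to\infty$.

*Proof:* Fix any design. Let $\mathcal F_t$ contain everything that happened before slot $t$, together with $H_t$. It determines $B_t$ and is independent of $X(t)$. Put $u=\mathbb E[|S_t|\mid\mathcal F_t]/n$, so that $u\le\min\{B_t,1\}$.

By Lemma 5.1, the conditional distortion per sensor in slot $t$ is at least $D(u)$. The number of packets may depend on $X(t)$, but Lemma 7.1 and Jensen's inequality give
$$\mathbb E[V_{t+1}(B_{t+1},H_{t+1})\mid\mathcal F_t]=\mathbb E[C_t(B_t-|S_t|/n,H_t)\mid\mathcal F_t]\ge C_t(B_t-u,H_t).$$
These two lower bounds add up to at least $V_t(B_t,H_t)$. Taking expectations and summing over $t$ proves the first claim.

For the second, run a virtual battery $\bar B_t$ that starts at $B_0$ and spends $\bar u_t=u_t(\bar B_t,H_t)$ in slot $t$. Send $k_t=\lfloor n\bar u_t\rfloor$ measurements, using a single-slot design within $o(n)$ of $J^*(n,k_t)$. The estimator reads $k_t$ from the message. By induction $B_t\ge\bar B_t$, so (1) holds. Each $\bar u_t$ takes finitely many values, and Theorem 5.1 shows that the cost tends to $\sum_t\mathbb E\,D(\bar u_t)=V_0(B_0,H_0)$. ∎

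**Theorem 7.2.** Both $u_t(B,H)$ and $B-u_t(B,H)$ are nondecreasing in $B$.

*Proof:* We use Topkis's theorem [13]: if an objective is submodular in the parameter and the decision, and the endpoints of the feasible interval are nondecreasing in the parameter, then the smallest and largest minimizers are nondecreasing.

Since $C_t$ is convex, $D(u)+C_t(B-u,H)$ is submodular in $(B,u)$. This gives the first claim. Since $D$ is convex, $D(B-x)+C_t(x,H)$ is submodular in $(B,x)$. Its largest minimizer on $[(B-1)^+,B]$ is $B-u_t(B,H)$, which gives the second. ∎

**Remark 7.1.** Define $V^{\max}_0$ by (5) with the convex function $D^{\max}$ in place of $D$. By (2) and the proof of Theorem 7.1, every design that estimates unsent values by zero costs at least $V_0^{\max}$. Suppose that $0<B_0\le B_{\max}<1$. An optimal allocation for $D^{\max}$ then takes a value in $(0,1)$ with positive probability, so Theorem 5.2 gives $V_0<V_0^{\max}$. No energy policy removes the loss.

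## VIII. Numerical Examples

The following values are evaluated from the formulas above.

*Two sensors.* Max-scheduling has distortion $1-2/\pi\approx0.3634$. The design of Theorem 4.1 with $b=0.9$ has distortion $\Psi(0.9)\approx0.3125$.

*Half of a large network.* Here $D^{\max}(1/2)\approx0.0713$. For comparison, choose $*$ with probability $1/2$ independently of $\xi$, and otherwise use the Gaussian rate distortion channel with error $1/16$. Its mutual information is $\frac12\cdot\frac12\ln16=h(1/2)$, so it is feasible. Together with Lemma 5.2(i), this gives
$$0.011<D(1/2)\le1/32.$$
Optimal scheduling therefore more than halves the error.

## IX. Conclusions

We have shown that max-scheduling is not globally optimal when a common estimator receives the scheduled measurements. For independent standard Gaussian sensors we found its exact worst-case loss factor, $\pi e^3/6$, and the optimal performance of large networks with and without energy harvesting.

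We have not determined the exact value of $J^*(2,1)$, and the codes of Theorem 5.1 are not computationally efficient. Sources correlated in time are also left for future work.

## Appendix

*Proof of Theorem 5.1:* Lemma 5.1 gives the lower bound, and continuity of $D$ carries it to the limit. For $\alpha\in\{0,1\}$, the bound $J^*(n,k)\le n-k$ completes the proof.

Let $0<\alpha<1$ and fix $\theta\in(0,1)$. Take a feasible channel within $\theta$ of $D(\alpha)$ and mix it with the trivial channel, giving the latter weight $\theta$. The result satisfies
$$\mathbb P(Y=*)=\alpha,\qquad I:=I(\xi;Y)<h(\alpha),\qquad\mathbb E\,d(\xi,Y)\le D(\alpha)+2\theta.$$
Put $\delta=(h(\alpha)-I)/3$ and $N=\lfloor(1-\theta)n\rfloor$. We code over the first $N$ sensors and use the others only to bring the number of packets to $k$.

Let $(\xi^N,Y^N)$ consist of $N$ independent copies of the test channel. Let $\iota(x,y)$ be the logarithm of the density of its joint law with respect to the product of its marginals. Write $S(y)=\{i:y_i=*\}$ and $p(S)=\mathbb P(S(Y^N)=S)$.

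Call $S\subseteq\{1,\dots,N\}$ *admissible* if $0\le k-|S|\le n-N$, and fix one admissible set $S_0$. Let $G$ be the set of pairs $(x,y)$ such that $S(y)$ is admissible, $S(y)\ne S_0$, and
$$p(S(y))\le e^{-N(h(\alpha)-\delta)},\qquad\iota(x,y)\le N(I+\delta),\qquad\sum_id(x_i,y_i)\le N(D(\alpha)+3\theta).$$
In probability, $(k-|S(Y^N)|)/n\to\alpha\theta\in(0,\theta)$. By this and the law of large numbers, $\mathbb P((\xi^N,Y^N)\in G)\to1$.

For each $S\ne S_0$, independently draw one codeword $c_S$ from the law of $Y^N$ given $S(Y^N)=S$. Let $G_x$ be the section of $G$ at $x$, and put $q(x)=\mathbb P(Y^N\in G_x\mid\xi^N=x)$. Then
$$\sum_{S\ne S_0}\mathbb P(c_S\in G_x)=\sum_{S\ne S_0}\frac{\mathbb P(Y^N\in G_x,\,S(Y^N)=S)}{p(S)}\ge e^{N(h(\alpha)-\delta)}\,\mathbb P(Y^N\in G_x)\ge e^{N\delta}q(x).$$
So no codeword lies in $G_x$ with probability at most $\exp(-e^{N\delta}q(x))$. Since $q(\xi^N)\to1$ in probability, there are deterministic codebooks whose failure probability $\eta_n$ tends to zero.

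The scheduler selects an $S$ with $((X_1,\dots,X_N),c_S)\in G$, or $S_0$ if there is none. It adds $k-|S|$ of the last $n-N$ sensors. The estimator reads $S$ from the message. If $S\ne S_0$, it uses $c_S$ for the unsent values among the first $N$. It uses zero for all other unsent values.

By the Cauchy–Schwarz inequality, the distortion is at most
$$N(D(\alpha)+3\theta)+(n-N)+N\sqrt{3\eta_n}.$$
Divide by $n$, let $n\to\infty$, and then let $\theta\to0$. ∎

*Proof of Theorem 6.1:* The left inequality is Theorem 4.2. Put $m=n-k$ and $\tau=(m+1)/(n+1)$.

*Step 1: an upper bound on $J^{\max}$.* The function $Q$ is odd and satisfies $Q'=\sqrt{\pi/2}\,e^{Q^2/2}$. All its derivatives are therefore nonnegative on $[0,1)$. By Bernstein's theorem on absolutely monotone functions, its Maclaurin series converges to it there. Hence
$$Q(u)^2=\sum_{i\ge0}c_iu^{2i+2},\qquad c_i\ge0,\qquad c_0=\frac\pi2,\qquad\sum_{i\ge0}\frac{c_i}{2i+3}=\mathbb EX_1^2=1.$$

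Write $(x)_p=x(x+1)\cdots(x+p-1)$. The $j$-th smallest of $n$ independent uniform variables has $p$-th moment $(j)_p/(n+1)_p$. Also, $\sum_{j=1}^m(j)_p=m(m+1)_p/(p+1)$. Therefore
$$J^{\max}(n,k)=m\sum_{i\ge0}\frac{c_i}{2i+3}\,\frac{(m+1)_{2i+2}}{(n+1)_{2i+2}}.\tag{A.1}$$

Let $s=\frac{(m+3)(m+4)}{(n+3)(n+4)}$. The weight of the term $i=0$ is $\pi/6$, and the other weights sum to $1-\pi/6\le\pi/6$. Thus
$$J^{\max}(n,k)\le\frac\pi6\,m\,\frac{(m+1)(m+2)}{(n+1)(n+2)}\,(1+s).$$
Since $\frac{(m+3)(m+4)}{m+2}\le n+6\le\frac{(n+3)(n+4)}{n+1}$, we have $s\le\frac{m+2}{n+1}$. It follows that $1+s\le(1+\tau)\frac{n+2}{n+1}$, and
$$J^{\max}(n,k)\le\frac\pi6\,\frac{m(m+1)(m+2)(1+\tau)}{(n+1)^2}.\tag{A.2}$$

*Step 2: a lower bound on $J^*$.* Consider a design with $|S|=k$ and distortion $mv$. Then $\mathsf H(S)\le\ln\binom nm$, so Lemmas 5.1 and 5.2(i) give $m\kappa(v)\le\ln\binom nm$. Since $2\kappa(v)\ge-1-\ln v$, we get $v\ge e^{-1}\binom nm^{-2/m}$.

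The arithmetic–geometric mean inequality gives $\binom nm\le[(n+1)(1-\tau/2)]^m/m!$. Hence
$$J^*(n,k)\ge\frac{m\,(m!)^{2/m}}{e\,(n+1)^2(1-\tau/2)^2}.\tag{A.3}$$

*Step 3: the ratio.* From (A.2) and (A.3),
$$\frac{J^{\max}(n,k)}{J^*(n,k)}\le\frac{\pi e}{6}\cdot\frac{(m+1)(m+2)}{(m!)^{2/m}}\cdot(1+\tau)(1-\tau/2)^2.$$
The last factor equals $1-\frac34\tau^2+\frac14\tau^3$, which is less than $1$.

By Stirling's bound $m!\ge\sqrt{2\pi m}\,(m/e)^m$, the middle factor is at most $e^2$ provided that
$$(1+1/m)^m(1+2/m)^m\le2\pi m.$$
For $m=1,2,3$ the left side is $6$, $9$ and $(20/9)^3<11$. For $m\ge4$ it is at most $e^3<8\pi$. This proves the right inequality.

*Step 4: sharpness.* Fix $0<\epsilon\le1/4$ and put $v=\epsilon^2e^{-3+6\sqrt\epsilon}<\epsilon$. Let $g$ be the $N(0,\epsilon)$ density, so that $g/\varphi\le\epsilon^{-1/2}$. Define a test channel as follows.

- With probability $\epsilon$, draw $Y\sim N(0,\epsilon-v)$ and then $\xi\sim N(Y,v)$.
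- Otherwise set $Y=*$ and draw $\xi$ from the density $(\varphi-\epsilon g)/(1-\epsilon)$.

Then $\xi\sim\gamma$, $\mathbb P(Y=*)=1-\epsilon$, and the distortion is $\epsilon v$.

For the term $Y=*$ of the mutual information, bound relative entropy by $\chi^2$-divergence and use $\chi^2(g\|\varphi)\le\epsilon^{-1/2}$. This gives
$$I(\xi;Y)\le\frac{\epsilon^{3/2}}{1-\epsilon}+\frac\epsilon2(\epsilon-1-\ln v)=\epsilon\ln\frac1\epsilon+\epsilon+\frac{\epsilon^2}2-\epsilon^{3/2}\Big(3-\frac1{1-\epsilon}\Big).$$
For $\epsilon\le1/4$ the right side is at most $\epsilon\ln(1/\epsilon)+\epsilon-\epsilon^2\le h(1-\epsilon)$. The channel is therefore feasible, and $D(1-\epsilon)\le\epsilon^3e^{-3+6\sqrt\epsilon}$.

On the other hand, $Q(u)^2\ge\pi u^2/2$ gives $D^{\max}(1-\epsilon)\ge\pi\epsilon^3/6$. By (2) and Theorem 5.1, along any sequence with $n\to\infty$ and $k/n\to1-\epsilon$,
$$\liminf\frac{J^{\max}(n,k)}{J^*(n,k)}\ge\frac{\pi e^3}{6}\,e^{-6\sqrt\epsilon}.$$
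Letting $\epsilon\to0$ completes the proof. ∎
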